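\documentclass[11pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Cant}{2^{\omega}}
\newcommand{\Str}{2^{<\omega}}
\newcommand{\Rest}[1]{{\upharpoonright}#1}
\newcommand{\Hm}[1]{\mathcal{H}^{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\geT}{\geq_{\mathrm{T}}}
\DeclareMathOperator{\Sat}{Sat}

\title{Effective Capacitability and PA Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Reimann's effective capacitability theorem says that if $h$ is a computable convex order, then every strongly $h$-complex real $x$ is random for a probability measure whose values on cylinders are $O(2^{-h})$. We determine which oracles can supply such measures. If $B$ has PA degree and $g$ is any computable order, then $x \oplus B$ computes a measure of size $O(2^{g-h})$ for which $x$ is random. Moreover, $B$ alone computes a single measure of size $O(2^{-h})$ for which $\Hm{h}$-almost every real is random. When $n-h(n)$ is unbounded, each of these properties characterizes the PA degrees, and $g$ cannot be omitted. In particular, every complex real of PA degree is random for a continuous measure that it computes. We also show that the capacitability theorem is false without convexity.
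\end{abstract}

\section{Introduction}

Frostman's Lemma \cite{frostman} converts a lower bound on Hausdorff measure into a probability measure with controlled decay. Reimann \cite{reimann} showed that this can be done one point at a time. Let $h$ be a computable convex order, and suppose the a priori complexity of the first $n$ bits of $x$ is at least $h(n)-O(1)$. His \emph{effective capacitability theorem} then provides a measure $\mu$ with $\mu(\sigma) = O(2^{-h(|\sigma|)})$ for which $x$ is Martin-L\"of random.

The theorem says little about $\mu$. The measure depends on $x$, and it is drawn from a class that is $\Pi^0_1$ relative to $x$. This gives the bound $\mu \leT x'$, but no basis theorem for arbitrary such classes can give $\mu \leT x$. Reimann asked which of the reals in his theorem are random for a continuous measure that they themselves compute. Not all of them are. Such a real computes a Lebesgue random real, and there are reals of positive effective dimension which do not \cite{miller-dim,greenberg-miller}.

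\medskip
This article strengthens the capacitability theorem in two directions. Fix any oracle $B$ of PA degree. First, the jump can be replaced by $x \oplus B$, at the price of subtracting from $h$ an arbitrarily slow computable order. Second, with no change in $h$, the oracle $B$ computes \emph{one} measure that serves for $\Hm{h}$-almost all reals, although $\Hm{h}$ is in general not $\sigma$-finite.

Both results are sharp. Outside the trivial case of Lebesgue measure, neither holds for any oracle that is not of PA degree. No oracle removes the loss in the first, and the exceptional null set in the second always contains a real covered by Reimann's theorem. For his question we obtain an exact answer on cones: the answer is positive throughout the cone above $B$ if and only if $B$ has PA degree. We do not classify the individual reals of other degrees.

\medskip
Several later papers build on the capacitability theorem. Higuchi, Hudelson, Simpson and Yokoyama \cite{hhsy} showed that strong complexity is always preserved relative to some PA degree. Simpson and Stephan \cite{simpson-stephan} combined this with cone avoidance, and characterized continuous randomness by relativized complexity. Miller and Rute \cite{miller-rute} proved an analogue for measures of finite energy. H\"olzl and Porter \cite{hoelzl-porter} showed that a complex real which is random for a computable measure is random for a computable continuous one. We know of no improvement of the bound $x'$ for complex reals in general.

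The closest relative of our second result is Levin's neutral measure \cite{levin,gacs}, for which every real is random. Day and Miller \cite{day-miller} showed that every PA degree computes one; see also \cite{canel}. Neutral measures have atoms, so they satisfy no Frostman bound, but we will adapt Levin's fixed point argument.

The first result needs a different construction, which uses neither the Ku\v{c}era--G\'acs theorem nor a basis theorem for randomness. We choose the measure by finite approximations. The set of reals that an approximation is bound to fail is enlarged by adding all cylinders in which that set has full content. A complex real can then enter the enlarged set only through a short initial segment, so each choice comes down to a $\Pi^0_1$ question without an oracle.

Section~\ref{sec-prelim} fixes notation and proves three lemmas on Hausdorff content. Section~\ref{sec-main} states and proves the main theorem. Section~\ref{sec-consequ} draws consequences and shows that the loss, the exceptional set, and the convexity of $h$ are all needed. We end with an open question. For background in computability and randomness we refer to \cite{downey-hirschfeldt}.

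\section{Measures, Randomness, and Content} \label{sec-prelim}

\subsection{Premeasures and complexity}

We write $\epsilon$ for the empty string, $N_\sigma$ for the cylinder of $\sigma \in \Str$, and $N(S)$ for $\bigcup_{\sigma\in S}N_\sigma$. A \emph{measure} is a Borel probability measure on $\Cant$. When another total mass is allowed we say \emph{finite measure}. We abbreviate $\mu(N_\sigma)$ to $\mu(\sigma)$.

A \emph{premeasure} will be a function $\rho\colon \Str \to \mathbb{Q}^{>0}$. It is \emph{convex} if $\rho(\sigma) \leq \rho(\sigma 0)+\rho(\sigma 1)$ for all $\sigma$. The \emph{weight} of $S \subseteq \Str$ is $\sum_{\sigma\in S}\rho(\sigma)$, and a set of reals is \emph{$\rho$-null} if it has covers of arbitrarily small weight. A measure $\mu$ is \emph{$\rho$-bounded} if $\mu \leq \gamma\rho$ on $\Str$ for some constant $\gamma$.

A function $h\colon\Nat\to\mathbb{Z}$ gives the premeasure $\rho_h(\sigma) = 2^{-h(|\sigma|)}$, and we say $h$-bounded for $\rho_h$-bounded. An \emph{order} is a nondecreasing unbounded $h\colon \Nat\to\Nat$. It is \emph{convex} if $\rho_h$ is, that is, if $h(n+1)\leq h(n)+1$ for all $n$. The $\rho_h$-null sets are the null sets of the Hausdorff measure $\Hm{h}$. Integer values are no restriction, since a computable real-valued convex order is within bounded distance of a computable integer-valued one.

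A \emph{semimeasure} is a function $\eta\colon\Str\to[0,\infty)$ with $\eta(\sigma)\geq\eta(\sigma0)+\eta(\sigma1)$. Thus
\begin{equation} \label{equ-kraft}
 \sum_{\tau\in S}\eta(\tau)\leq\eta(\sigma) \quad\text{for every prefix-free set $S$ of extensions of $\sigma$.}
\end{equation}
It follows that the reals along which $\eta/\rho$ is unbounded form a $\rho$-null set. Let $M$ be an optimal enumerable semimeasure with $M(\epsilon)\leq1$, so that every enumerable (that is, lower semicomputable) semimeasure is $O(M)$. A real $x$ is \emph{strongly $\rho$-complex} if
\[
 M(x\Rest{n}) = O(\rho(x\Rest{n})).
\]
For $\rho=\rho_h$ we say \emph{strongly $h$-complex}. The definition relativizes to any oracle. A real is \emph{complex} if it is strongly $h$-complex for some computable order $h$; see \cite{hoelzl-porter} for the equivalence with the usual definition. Replacing $h$ by a slower order, we may take it to be convex.

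\subsection{Representations and randomness}

A \emph{table of level $i$} assigns to each string of length $i$ an interval $[a4^{-i},(a+1)4^{-i}]$, where $a<4^i$ is a natural number. A measure \emph{fits} the table if its values lie in the assigned intervals. A \emph{representation} of $\mu$ is a sequence $p=(p_0,p_1,\dots)$ of tables, $p_i$ of level $i$, all of which $\mu$ fits. Such representations can be computably translated to and from the Cauchy representations of \cite{reimann}. We write $\mu\leT z$ if $z$ computes a representation of $\mu$.

A real is \emph{$\mu$-random relative to $p$} if it avoids $\bigcap_j U_j$ whenever the $U_j$ are uniformly $\Sigma^0_1(p)$ and $\mu(U_j)\leq2^{-j}$. As in \cite{reimann,reimann-slaman}, it is \emph{$\mu$-random} if this holds for some representation $p$ of $\mu$. We use the following known facts.

\begin{enumerate}[(F1)]
\item There are sets $U^p_j$ that are $\Sigma^0_1(p)$ uniformly in $p$ and $j$, such that whenever $p$ represents $\mu$, we have $\mu(U_j^p)\leq2^{-j}$, and every real outside $\bigcap_jU_j^p$ is $\mu$-random relative to $p$ \cite{day-miller}.
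\item There is a lower semicomputable function $\mathbf{t}(x,\mu)\in[0,\infty]$ of reals and measures such that $\int\mathbf{t}(x,\mu)\,d\mu(x)\leq1$ for all $\mu$, and $x$ is $\mu$-random if and only if $\mathbf{t}(x,\mu)<\infty$ \cite{levin,gacs,day-miller}.
\item An oracle has \emph{PA degree} if it computes a member of every nonempty computably bounded $\Pi^0_1$ class. Such an oracle can pick a true sentence from any finite list of $\Pi^0_1$ sentences that contains one. An oracle that computes a bounded function $f$ with $f(e)\neq\varphi_e(e)$ for all $e$ has PA degree \cite{jockusch}.
\end{enumerate}

Let $\rho$ be convex with $\rho(\epsilon)\geq1$. Write $\F$ for the set of measures $\mu\leq\rho$. It is compact, convex, and nonempty. For a finite sequence of tables $\pi=(p_0,\dots,p_{k-1})$, let $\F_\pi$ consist of the members of $\F$ that fit them, and put
\[
 T=\{\pi : \F_\pi\neq\emptyset\}.
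\]
Each $\nu\in\F_\pi$ belongs to $\F_{\pi'}$ for some immediate successor $\pi'$ of $\pi$ in $T$. The infinite paths of $T$ are exactly the representations of members of $\F$. If $\rho$ is computable, so is $T$. Indeed, by convexity any additive assignment of masses $\leq\rho$ to the strings of length at most $k$ extends to all strings, so $\pi\in T$ is equivalent to the solvability of a finite system of rational linear inequalities.

\subsection{Content and saturated strings}

Fix a convex premeasure $\rho$. For a clopen set $V$, define its \emph{content above $\sigma$} by letting $C_V(\sigma)=\rho(\sigma)$ if $N_\sigma\subseteq V$, letting $C_V(\sigma)=0$ if $N_\sigma\cap V=\emptyset$, and otherwise letting
\begin{equation} \label{equ-content}
 C_V(\sigma)=\min\{\rho(\sigma),\,C_V(\sigma0)+C_V(\sigma1)\}.
\end{equation}
By convexity, \eqref{equ-content} holds for every $\sigma$. For open $W$, let $C_W(\sigma)$ be the supremum of $C_V(\sigma)$ over clopen $V\subseteq W$. The first lemma is the usual max-flow min-cut principle for trees.

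\begin{lem} \label{lem-flow}
Let $V$ be clopen.
\begin{enumerate}[(i)]
\item If $\nu$ is a finite measure with $\nu(\tau)\leq\rho(\tau)$ for all $\tau\supseteq\sigma$, then $\nu(V\cap N_\sigma)\leq C_V(\sigma)$. Every $a\in[0,C_V(\sigma)]$ is the total mass of such a finite measure concentrated on $V\cap N_\sigma$.
\item $C_V(\sigma)$ is monotone and subadditive in $V$. It is at most the weight of any set of extensions of $\sigma$ that covers $V\cap N_\sigma$.
\item If $\rho(\epsilon)\geq1$, $\delta<1$, and $\nu(V)\leq\delta$ for all $\nu\in\F$, then $C_V(\epsilon)\leq\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality in (i) follows by induction from \eqref{equ-content}. For the converse, put mass $a$ on $\sigma$ and keep splitting it between successors so that $\nu(\tau)\leq C_V(\tau)$; this is possible by \eqref{equ-content}. Part (ii) follows from (i).

If the conclusion of (iii) fails, (i) gives a finite measure $\nu_0\leq\rho$ concentrated on $V$ with total mass in $(\delta,1]$. Starting from $\nu(\epsilon)=1$, split mass so that $\nu_0\leq\nu\leq\rho$. At $\tau$ this is possible because
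$\nu_0(\tau0)+\nu_0(\tau1)\leq\nu(\tau)\leq\rho(\tau0)+\rho(\tau1)$.
Then $\nu\in\F$ and $\nu(V)>\delta$.
\end{proof}

Call $\sigma$ \emph{saturated} for a clopen set $V$ if $C_V(\sigma)=\rho(\sigma)$. Let $\Sat_k(V)$ be the set of minimal strings among the saturated strings of length at least $k$. This set is finite, prefix-free, and computable from $\rho$, $k$ and $V$. The clopen set $N(\Sat_k(V))$ contains $V$ and increases with $V$.

The next lemma is a variant of the covering arguments in \cite{miller-dim} and \cite[\S8]{hhsy}.

\begin{lem} \label{lem-sat}
Let $V_0\subseteq V_1\subseteq\cdots$ be clopen and let $k\in\Nat$. There is a semimeasure $\eta$, enumerable uniformly in $k$, $\rho$ and $(V_s)$, such that
\begin{enumerate}[(i)]
\item $\eta(\sigma)=\sup_sC_{V_s}(\sigma)$ if $|\sigma|=k$, and $\eta(\epsilon)=\sum_{|\sigma|=k}\eta(\sigma)$;
\item $\eta(\sigma)=\rho(\sigma)$ if $\sigma\in\Sat_k(V_s)$ for some $s$.
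\end{enumerate}
\end{lem}

\begin{proof}
For $|\sigma|\geq k$, let $I(\sigma)$ be the set of $s$ such that no proper prefix of $\sigma$ of length at least $k$ is saturated for $V_s$. Put
\[
 \eta(\sigma)=\sup\{C_{V_s}(\sigma) : s\in I(\sigma)\},
\]
with $\sup\emptyset=0$, and extend $\eta$ additively to shorter strings. Then $\eta$ is enumerable and satisfies (i) and (ii).

We have $I(\sigma0)=I(\sigma1)\subseteq I(\sigma)$. For $s\in I(\sigma0)$ the string $\sigma$ is not saturated for $V_s$, so
\[
 C_{V_s}(\sigma0)+C_{V_s}(\sigma1)=C_{V_s}(\sigma)\leq\eta(\sigma).
\]
Both summands are nondecreasing in $s$. Hence $\eta(\sigma0)+\eta(\sigma1)\leq\eta(\sigma)$.
\end{proof}

\begin{lem} \label{lem-test}
For each $j\geq1$, let $(V_{j,s})_s$ be an increasing sequence of clopen sets with $C_{V_{j,s}}(\epsilon)\leq2^{-j}$. Then
\[
 A=\bigcap_j\bigcup_sN(\Sat_0(V_{j,s}))
\]
is $\rho$-null. If $\rho$ and the array $(V_{j,s})$ are computable in $z$, then no member of $A$ is strongly $\rho$-complex relative to $z$.
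\end{lem}

\begin{proof}
Lemma~\ref{lem-sat} with $k=0$ gives semimeasures $\eta_j$ with $\eta_j(\epsilon)\leq2^{-j}$. Their combination $\eta=\sum_{j\geq1}2^j\eta_{2j}$ is a semimeasure, enumerable in $z$ under the last hypothesis, and $\eta/\rho$ is unbounded along every member of $A$.
\end{proof}

\section{The oracle strength of capacitability} \label{sec-main}

If $h$ is a convex order and $n-h(n)$ is bounded, then the strongly $h$-complex reals are the Martin-L\"of random reals, and Lebesgue measure serves for all of them. The main theorem covers every other computable convex order.

\begin{thm} \label{thm-main}
Let $h$ be a computable convex order with $n-h(n)$ unbounded. For $B\in\Cant$ the following are equivalent.
\begin{enumerate}[(a)]
\item $B$ has PA degree.
\item For every strongly $h$-complex $x$ and every computable order $g$, there is an $(h-g)$-bounded measure $\mu$ with a representation $p\leT x\oplus B$ such that $x$ is $\mu$-random relative to $p$.
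\item Every strongly $h$-complex $x\geT B$ is random for a continuous measure $\mu\leT x$.
\item There is an $h$-bounded measure $\mu\leT B$ such that $\Hm{h}$-almost every real is $\mu$-random.
\end{enumerate}
\end{thm}

We prove three separate theorems, each more general than the implication it supplies.

\subsection{Computing a measure from the real}

For $\rho=\rho_h$, the first assertion below is Reimann's theorem, which we reprove on the way to the second.

\begin{thm} \label{thm-compute}
Let $\rho$ be a computable convex premeasure and let $x$ be strongly $\rho$-complex. Then there is a $\rho$-bounded measure $\mu$ with a representation $p$ such that $x$ is $\mu$-random relative to $p$. If $B$ has PA degree and
\begin{equation} \label{equ-slack}
 M(x\Rest{n})\leq c\,2^{-g(n)}\rho(x\Rest{n})\quad\text{for all $n$,}
\end{equation}
where $c$ is a constant and $g\leT x\oplus B$ is an order, then we can take $p\leT x\oplus B$.
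\end{thm}

\begin{proof}
After scaling $\rho$, we may assume $\rho(\epsilon)\geq1$. Fix $j\geq1$ for the moment. For $\pi\in T$, let $U^\pi$ be the clopen part of the set $U^p_j$ from (F1) that is enumerated in $|\pi|$ steps using only $\pi$ as oracle. These sets increase along $T$.

We define clopen sets $D_s(\pi)$ for $\pi\in T$ and $s\geq|\pi|$, by recursion on $s-|\pi|$. If $s=|\pi|$, let $D_s(\pi)=U^\pi$. If $s>|\pi|$, let
\[
 V_s(\pi)=\bigcap_{\pi'}D_s(\pi'),\qquad D_s(\pi)=N\bigl(\Sat_{|\pi|}(V_s(\pi))\bigr),
\]
where $\pi'$ ranges over the immediate successors of $\pi$ in $T$. All these sets are computable uniformly in $j$, $s$ and $\pi$. They increase with $s$, by induction on $s-|\pi|$: the base case is $U^\pi\subseteq\bigcap_{\pi'}U^{\pi'}$, and both operations in the recursion are monotone. Put $D(\pi)=\bigcup_sD_s(\pi)$. Since $T$ is finitely branching,
\begin{equation} \label{equ-step}
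 U^\pi\subseteq D(\pi)\qquad\text{and}\qquad\bigcap_{\pi'}D(\pi')\subseteq D(\pi).
\end{equation}

We first check that saturation has not made these sets large:
\begin{equation} \label{equ-small}
 \nu(D_s(\pi))\leq2^{-j}\quad\text{for all }\nu\in\F_\pi.
\end{equation}
If $s=|\pi|$, this follows from (F1), as $\nu$ has a representation extending $\pi$. Let $s>|\pi|$ and $\nu\in\F_\pi$. For each $\sigma\in\Sat_{|\pi|}(V_s(\pi))$ we have $\nu(\sigma)\leq\rho(\sigma)=C_{V_s(\pi)}(\sigma)$. By Lemma~\ref{lem-flow}(i), we can rearrange the mass inside each such $N_\sigma$ so that it lies on $V_s(\pi)$ and still respects $\rho$. The resulting measure $\nu'\in\F$ agrees with $\nu$ on strings of length at most $|\pi|$. It therefore belongs to $\F_\pi$, and so to $\F_{\pi'}$ for some immediate successor $\pi'$. By induction,
\[
 \nu(D_s(\pi))=\nu'(V_s(\pi))\leq\nu'(D_s(\pi'))\leq2^{-j}.
\]
This proves \eqref{equ-small}.

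At the root $\epsilon$ of $T$, \eqref{equ-small} and Lemma~\ref{lem-flow}(iii) give $C_{V_s(\epsilon)}(\epsilon)\leq2^{-j}$ for all $s\geq1$. The construction is uniform in $j$, so by Lemma~\ref{lem-test} there is a $j$ for which $x\notin D(\epsilon)$. Fix this $j$. By \eqref{equ-step} there is a path $p$ through $T$ with
\begin{equation} \label{equ-path}
 x\notin D(p\Rest{k})\quad\text{for all $k$.}
\end{equation}
Any such path represents a measure $\mu\in\F$ and has $x\notin U_j^p$. So $x$ is $\mu$-random relative to $p$, which is the first assertion.

Now assume \eqref{equ-slack}. For $\pi\in T$, let $\eta_\pi$ be the semimeasure that Lemma~\ref{lem-sat} associates with $k=|\pi|$ and the sequence $(V_s(\pi))_{s>|\pi|}$. The $\eta_\pi$ are uniformly enumerable, and $\eta_\pi(\epsilon)\leq\sum_{|\sigma|=|\pi|}\rho(\sigma)$. Applying the optimality of $M$ to a convergent combination of the $\eta_\pi$ with positive computable coefficients, we obtain a computable function $d$ with $\eta_\pi\leq d(\pi)M$. Let $\ell(\pi)$ be the least $\ell$ with $2^{g(\ell)}>c\,d(\pi)$. Then $\ell\leT x\oplus B$, and we claim that
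\begin{equation} \label{equ-local}
 x\in D(\pi)\quad\Longleftrightarrow\quad(\exists s)\;N_{x\Rest{\ell(\pi)}}\subseteq D_s(\pi).
\end{equation}
The implication from right to left is clear. If $x\in D(\pi)$, then some $\sigma\subset x$ lies in $\Sat_{|\pi|}(V_s(\pi))$ for some $s>|\pi|$. Hence
\[
 \rho(\sigma)=\eta_\pi(\sigma)\leq d(\pi)M(\sigma)\leq c\,d(\pi)\,2^{-g(|\sigma|)}\rho(\sigma).
\]
It follows that $|\sigma|<\ell(\pi)$, and so $N_{x\Rest{\ell(\pi)}}\subseteq N_\sigma\subseteq D_s(\pi)$.

By \eqref{equ-local}, from $\pi$ the oracle $x\oplus B$ can write down an unrelativized $\Pi^0_1$ sentence equivalent to $x\notin D(\pi)$. If the sentence for $\pi$ is true, then by \eqref{equ-step} so is the sentence for some immediate successor, and by (F3) the oracle $B$ can find such a successor. Starting at the root, we compute from $x\oplus B$ a path satisfying \eqref{equ-path}.
\end{proof}

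\subsection{One measure for almost all reals}

The existence part of the next theorem needs neither convexity nor computability. The proof follows Levin's construction of a neutral measure as presented in \cite{gacs}, with the point masses replaced by the members of $\F$. In this form the fixed point step is an instance of Ky Fan's minimax inequality \cite{fan}.

\begin{thm} \label{thm-single}
Let $h$ be any order with $\Hm{h}(\Cant)>0$. There is an $h$-bounded measure $\mu$ such that $\Hm{h}$-almost every real is $\mu$-random. If $h$ is computable and convex and $B$ has PA degree, then we can take $\mu\leT B$, and so that every real which is strongly $h$-complex relative to $B$ is $\mu$-random.
\end{thm}

\begin{proof}
Since $\Hm{h}(\Cant)>0$, the function $h(m)-m$ is bounded above. Put
\[
 h^*(n)=\max_{m\geq n}\,(h(m)-m+n).
\]
Then $h^*\geq h$, the premeasure $\rho_{h^*}$ is convex, and $h^*=h$ if $h$ is convex. Each $N_\sigma$ has a cover of $\rho_h$-weight $\rho_{h^*}(\sigma)$, so $\rho_{h^*}$-null sets are $\Hm{h}$-null. We work with $\rho=2^{h^*(0)}\rho_{h^*}$. All members of $\F$ are then $h$-bounded.

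For $\nu\in\F$, let
\[
 K_\nu=\Bigl\{\mu\in\F : \int\mathbf{t}(x,\mu)\,d\nu(x)\leq1\Bigr\}.
\]
This set is closed, by the lower semicontinuity of $\mathbf{t}$ and Fatou's Lemma. If $\mu=\sum_{i\leq r}a_i\nu_i$ is a convex combination of members of $\F$, then
\[
 \sum_{i\leq r}a_i\int\mathbf{t}(x,\mu)\,d\nu_i(x)=\int\mathbf{t}(x,\mu)\,d\mu(x)\leq1,
\]
so $\mu\in K_{\nu_i}$ for some $i$ with $a_i>0$. The Knaster--Kuratowski--Mazurkiewicz Lemma, applied to the simplex of coefficients, gives $\bigcap_{i\leq r}K_{\nu_i}\neq\emptyset$. By compactness there is a measure $\mu\in\bigcap_{\nu\in\F}K_\nu$.

The open sets $G^\mu_j=\{x:\mathbf{t}(x,\mu)>2^j\}$ satisfy $\nu(G_j^\mu)\leq2^{-j}$ for every $\nu\in\F$. Lemma~\ref{lem-flow}(iii) yields
\begin{equation} \label{equ-universal}
 C_{G^\mu_j}(\epsilon)\leq2^{-j}\quad\text{for all $j\geq1$.}
\end{equation}
By (F2), $\bigcap_jG_j^\mu$ is the set of reals that are not $\mu$-random. By Lemma~\ref{lem-test} it is null.

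Suppose $h$ is computable and convex. From a representation of a measure $\mu$ we can uniformly compute increasing sequences of clopen sets that exhaust the $G_j^\mu$. The paths of $T$ whose measures satisfy \eqref{equ-universal} therefore form a $\Pi^0_1$ class, which we have shown to be nonempty. Let $B$ compute a member, and apply Lemma~\ref{lem-test} with $z=B$.
\end{proof}

Every strongly $h$-complex real remains so relative to some PA degree \cite[Corollary 4.7]{hhsy}. Thus Theorem~\ref{thm-single} also contains the capacitability theorem.

\subsection{The necessity of PA degrees}

We use forcing with small sets of forbidden strings, in the manner of \cite{miller-dim,greenberg-miller}. A functional that assigns measures to reals will be defeated by a test that rejects one quantile in each of infinitely many disjoint regions. To miss all these quantiles, the functional would have to compute a bounded diagonally noncomputable function.

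\begin{thm} \label{thm-necessary}
Let $h$ be a computable convex order with $n-h(n)$ unbounded, and suppose $B$ does not have PA degree. Then outside any given $\Hm{h}$-null set there is a real $x\geT B$ that is not random for any continuous measure $\mu\leT x$.
\end{thm}

\begin{proof}
Subtracting a constant, assume $h(0)=0$, and put $\rho=\rho_h$. Call a position $i$ \emph{flat} if $h(i+1)=h(i)$, and \emph{steep} otherwise. There are infinitely many flat positions. Designate them alternately as \emph{coding} and \emph{control} positions. Let $Q\leT B$ be the tree of strings whose bits at the coding positions form an initial segment of $B$.

\medskip\noindent\emph{The test.}
Number the control positions $0,1,2,\dots$. Let $R_{k,e}$ be the clopen set of reals whose bits at the control positions numbered $2k,\dots,2k+e$ are $0^e1$. For fixed $k$ these sets are pairwise disjoint.

Given a measure $\mu$ and a cylinder $N_\tau\subseteq R_{k,e}$, let $J(\tau)=[a,a+\mu(\tau)]$, where $a$ is the measure of the part of $R_{k,e}$ lexicographically to the left of $N_\tau$. For $j<2^k$, say that $\tau$ \emph{lies in cell $(k,e,j)$ for $\mu$} if $J(\tau)$ is contained in the open interval
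\[
 \bigl(j\,2^{-k}\mu(R_{k,e})-2^{-k-e},\;(j+1)\,2^{-k}\mu(R_{k,e})+2^{-k-e}\bigr).
\]
This relation is c.e., uniformly in any representation of $\mu$. The $2^k$ open intervals cover $[0,\mu(R_{k,e})]$. So if $\mu$ is continuous, every real in $R_{k,e}$ has a prefix that lies in some cell $(k,e,j)$.

Let $U_k^\mu$ be the union of the cylinders $N_\tau$ such that, for some $e$, we have $\varphi_e(e){\downarrow}<2^k$ and $\tau$ lies in cell $(k,e,\varphi_e(e))$ for $\mu$. Disjoint cylinders in $R_{k,e}$ have intervals $J(\tau)$ with disjoint interiors. Hence
\[
 \mu(U_k^\mu)\leq\sum_e\bigl(2^{-k}\mu(R_{k,e})+2^{1-k-e}\bigr)\leq5\cdot2^{-k}.
\]
A real that belongs to infinitely many $U_k^\mu$ is therefore not $\mu$-random relative to any representation.

\medskip\noindent\emph{The conditions.}
A \emph{condition} is a pair $(\sigma,\eta)$, where $\sigma\in Q$ and $\eta$ is an arbitrary semimeasure with $\eta(\sigma)\leq\rho(\sigma)$. It determines the closed set
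\[
 E(\sigma,\eta)=\{x\in[Q]\cap N_\sigma : \eta(x\Rest{n})\leq\rho(x\Rest{n})\text{ for all }n\geq|\sigma|\}.
\]
Consider the ratio $\eta/\rho$ as a string is extended by one bit. At a flat position neither bit increases the ratio, and the bit with the smaller value of $\eta$ at least halves it. At a steep position the bit with the smaller value of $\eta$ does not increase it. In particular $E(\sigma,\eta)\neq\emptyset$.

\begin{lem} \label{lem-extend}
Given a condition $(\sigma_0,\eta)$, a Turing functional $\Phi$, and $k_0\in\Nat$, there are $k\geq k_0$ and a condition $(\sigma',\eta')$ with $E(\sigma',\eta')\subseteq E(\sigma_0,\eta)$ such that the following holds for all $x\in E(\sigma',\eta')$. If $\Phi^x$ represents a continuous measure $\mu$, then $x\in U_k^\mu$.
\end{lem}

\begin{proof}
Let $\sigma_0$ contain $q$ control positions, and take $k\geq\max\{k_0,q+2\}$. Extend $\sigma_0$ in $Q$ to a string $\sigma$ with exactly $2k$ control positions, choosing the bit with the smaller value of $\eta$ at each position that is not a coding position. Then $E(\sigma,\eta)\subseteq E(\sigma_0,\eta)$, and since we passed at least $k+2$ control positions,
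\begin{equation} \label{equ-light}
 \eta(\sigma)\leq2^{-k-2}\rho(\sigma).
\end{equation}
For $j<2^k$, let $S_{e,j}$ be the set of $\tau\in Q$ extending $\sigma$ such that the finite output $\Phi^\tau$, read as the beginning of a representation, verifies that some prefix of $\tau$ lies in cell $(k,e,j)$. These sets are uniformly c.e.\ in $B$. Put $W_{e,j}=N(S_{e,j})$.

Suppose first that there is an $e$ with $C_{W_{e,j}}(\sigma)\leq2^{-k-2}\rho(\sigma)$ for all $j<2^k$. By subadditivity, $W=\bigcup_jW_{e,j}$ satisfies $C_W(\sigma)\leq\rho(\sigma)/4$. Lemma~\ref{lem-sat}, applied at level $|\sigma|$, gives a semimeasure $\zeta$ with $\zeta(\sigma)\leq\rho(\sigma)/4$ such that every member of $W$ has a prefix $\tau\supseteq\sigma$ with $\zeta(\tau)=\rho(\tau)$. Let $\eta'=\eta+2\zeta$. Then $(\sigma,\eta')$ is a condition and $E(\sigma,\eta')$ is disjoint from $W$. The set $R_{k,e}$ prescribes bits only at control positions beyond $\sigma$. So we can extend $\sigma$ to $\sigma'\in Q$ with $N_{\sigma'}\subseteq R_{k,e}$ without ever increasing $\eta'/\rho$. Every $x\in E(\sigma',\eta')$ lies in $R_{k,e}\setminus W$, so $\Phi^x$ does not represent a continuous measure. The conclusion holds vacuously.

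Otherwise, for each $e$ a search computable in $B$ finds some $f(e)<2^k$ with
\[
 C_{W_{e,f(e)}}(\sigma)>2^{-k-2}\rho(\sigma).
\]
As $B$ does not have PA degree, (F3) gives an $e$ with $f(e)=\varphi_e(e)$. Suppose every string in $S_{e,f(e)}$ had a prefix $\tau\supseteq\sigma$ with $\eta(\tau)>\rho(\tau)$. The minimal such prefixes would cover $W_{e,f(e)}$, with weight at most $2^{-k-2}\rho(\sigma)$ by \eqref{equ-kraft} and \eqref{equ-light}. This contradicts Lemma~\ref{lem-flow}(ii). So there is a $\sigma'\in S_{e,f(e)}$ with $\eta(\tau)\leq\rho(\tau)$ whenever $\sigma\subseteq\tau\subseteq\sigma'$. The condition $(\sigma',\eta)$ is as required.
\end{proof}

Finally, cover the given null set by a set $S$ of weight at most $1/2$, and put
\[
 \eta_0(\sigma)=2\sum\{\rho(\tau):\tau\in S,\ \tau\supseteq\sigma\}.
\]
Then $(\epsilon,\eta_0)$ is a condition, and $E(\epsilon,\eta_0)$ is disjoint from $N(S)$. Starting from it, apply Lemma~\ref{lem-extend} to all pairs $(\Phi,k_0)$ in turn. By compactness some $x$ lies in all the resulting closed sets. Since $x\in[Q]$, it computes $B$. If $x$ computes a representation of a continuous measure $\mu$, then $x\in U_k^\mu$ for infinitely many $k$, and so $x$ is not $\mu$-random.
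\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For (a)$\Rightarrow$(b), apply Theorem~\ref{thm-compute} to $\rho=\rho_{h-g}$, which is convex because $g$ is nondecreasing. Inequality \eqref{equ-slack} then says that $x$ is strongly $h$-complex. For (b)$\Rightarrow$(c), take $g=\lfloor h/2\rfloor$. The implication (a)$\Rightarrow$(d) is part of Theorem~\ref{thm-single}.

Suppose (a) fails. Theorem~\ref{thm-necessary}, applied to the null set of reals that are not strongly $h$-complex, refutes (c). If $\mu$ were as in (d), it would be continuous and computable from every $x\geT B$. Applying Theorem~\ref{thm-necessary} to the null set of reals that are not $\mu$-random would give a contradiction.
\end{proof}

\section{Consequences and limits} \label{sec-consequ}

\subsection{Reals that compute their own measure}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) did not use the assumption on $n-h(n)$. This gives the following for Reimann's question.

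\begin{cor*}
Every complex real $x$ of PA degree is random for a continuous measure relative to a representation $p\leT x$. For an arbitrary complex real $x$ we can take $p\leT x\oplus B$, where $B$ is any oracle of PA degree.
\end{cor*}

By Theorem~\ref{thm-main}, the first statement holds on no larger upward closed class of degrees. For example, almost every real is Martin-L\"of random and not of PA degree. Taking such a real as $B$, we see that computing a random real, though necessary for a positive answer, is not sufficient.

The loss in Theorem~\ref{thm-main}(b) is invisible at the level of dimension, so the characterization of effective Hausdorff dimension in \cite{reimann} can be sharpened.

\begin{cor*}
Let $B$ have PA degree. The effective Hausdorff dimension of any real $x$ is the supremum of the rational $s>0$ such that $x$ is random for an $\lfloor sn\rfloor$-bounded measure $\mu\leT x\oplus B$, where $\sup\emptyset=0$.
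\end{cor*}

\begin{proof}
The supremum is at most the dimension by \cite{reimann}. If $s<s'$ are positive rationals below the dimension, then $x$ is strongly $\lfloor s'n\rfloor$-complex. Apply Theorem~\ref{thm-main}(b) with $g(n)=\lfloor(s'-s)n\rfloor$.
\end{proof}

\subsection{The loss and the exceptional set}

We need three more published results.

\begin{enumerate}[(F1)]
\setcounter{enumi}{3}
\item Every real is weak truth-table reducible to a Martin-L\"of random real (Ku\v{c}era and G\'acs; see \cite[\S8.3]{downey-hirschfeldt}).
\item If $z\leT r$ and $r$ is Martin-L\"of random relative to $z$, then $z$ is $K$-trivial \cite{hns}. There are only countably many $K$-trivial reals, and none of them is Martin-L\"of random.
\item Either a measure $\mu$ has a representation that is computable from all its representations, or the reals computable from all its representations form a Scott set \cite{miller-cont}; see also \cite{day-miller}. In the second case one of these reals is Martin-L\"of random.
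\end{enumerate}

The next theorem shows that no choice of $B$ allows $g=0$ in Theorem~\ref{thm-main}(b).

\begin{thm} \label{thm-loss}
Let $h$ be a computable convex order with $n-h(n)$ unbounded. For every $B$ there is a strongly $h$-complex real $x\geT B$ that is not random for any $h$-bounded measure $\mu\leT x$.
\end{thm}

\begin{proof}
Assume $h(0)=0$. If $\nu\leT z$ is a measure, then $z$ can find a subcylinder of arbitrarily small $\nu$-measure in any cylinder. So some $\nu$-test c.e.\ in $z$ covers a comeager set. By the Baire Category Theorem there is a real $y$ that fails such a test for every $K$-trivial $z$ and every $\nu\leT z$.

By (F4), choose a Martin-L\"of random $r\geT B$ and a computable function $u$ such that $y(i)$ is uniformly computable from $r\Rest{u(i)}$. Choose a computable increasing sequence $(a_i)$ of flat positions with $h(a_i)\geq u(i)$. Define $x$ by writing the bits of $r$ in order on the steep positions, $y(i)$ on position $a_i$, and $0$ elsewhere. Then $x\equiv_{\mathrm{T}}r$. Let $n_k$ be least with $h(n_k)=k$. There is a partial computable map $\Gamma$ that sends strings of length $k$ to strings of length $n_k$ and satisfies $\Gamma(r\Rest{k})=x\Rest{n_k}$.

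For $|\tau|=k$, let $\eta(\tau)$ be the sum of $M(\sigma)$ over the strings $\sigma$ of length $n_k$ whose steep positions spell $\tau$. This is an enumerable semimeasure. Since $r$ is random, for $k=h(n)$ we have
\[
 M(x\Rest{n})\leq M(x\Rest{n_k})\leq\eta(r\Rest{k})=O(M(r\Rest{k}))=O(2^{-k}).
\]
So $x$ is strongly $h$-complex.

Suppose $\mu\leT x$ is $h$-bounded and $x$ is $\mu$-random relative to a representation $q$. Since $\mu(\Gamma(\tau))=O(2^{-|\tau|})$, the map $\Gamma$ would turn a Lebesgue test c.e.\ in $q$ that covers $r$ into a $\mu$-test that covers $x$. Hence $r$ is Martin-L\"of random relative to $q$.

A real that is computable from all representations of $\mu$ is computable from both $r$ and $q$, so it is $K$-trivial by (F5). By (F6), $\mu$ then has a $K$-trivial representation $z\leT q$. Let $\nu\leT z$ be the image of $\mu$ under the projection to the positions $(a_i)$. Some $\nu$-test c.e.\ in $z$ covers $y$. Its preimage is a $\mu$-test c.e.\ in $q$ that covers $x$, a contradiction.
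\end{proof}

Nor can ``almost every real'' in Theorem~\ref{thm-main}(d) be replaced by ``every strongly $h$-complex real'', even if we only ask that the measure be continuous.

\begin{prop}
Let $h$ be a computable convex order with $n-h(n)$ unbounded. For every continuous measure $\mu$, some strongly $h$-complex real is not $\mu$-random.
\end{prop}

\begin{proof}
Suppose some Martin-L\"of random real is computable from all representations of $\mu$. It is strongly $h$-complex, and it is not $\mu$-random because $\mu$ is continuous. If there is no such real, then by (F6) some representation $B$ of $\mu$ is computable from all the others. This $B$ computes no random real, so it does not have PA degree. Now apply Theorem~\ref{thm-necessary}.
\end{proof}

\subsection{Convexity cannot be dropped}

For orders that are not convex, Theorem~\ref{thm-single} still gives one measure for almost all reals. The pointwise statement, however, breaks down. In the construction below, a jump of $h$ lowers the weight of sets that have already been enumerated into a test, while a semimeasure cannot take back the mass it has spent on them. Long constant blocks are used in a related way, to make wrong guesses cheap, in \cite{li-reimann}.

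\begin{thm} \label{thm-nonconvex}
There are a computable order $h$ with $h(n)\leq n$ and a strongly $h$-complex real that is not random for any $h$-bounded measure.
\end{thm}

\begin{proof}
A \emph{template} is a word $\theta$ over $\{0,1,*\}$ in which some disjoint pairs of adjacent bits are marked as \emph{selectors}. These are numbered $1,2,\dots$ from the left. A string or real \emph{matches} $\theta$ if it agrees with the bits of $\theta$ wherever both are defined. Let $w_\theta(n)$ be the number of stars plus the number of selectors within the first $n$ positions. For a semimeasure $\eta$, let $m_k(\eta)$ be the sum of $\eta(\sigma)$ over the matching strings $\sigma$ that end with the $k$-th selector, and let $m_0(\eta)=\eta(\epsilon)$. Fix a computable increasing sequence of rational-valued semimeasures $M_s$ converging to $M$.

\medskip\noindent\emph{Construction.}
Start with the empty template $\theta_0$ and $h(0)=0$. At stage $s\geq1$, modify $\theta_{s-1}$ as follows.

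If $m_k(M_s)>4^{-k}$ for some existing selector $k$, the least such $k$ \emph{acts}. We change its two bits so that $m_k(M_s)\leq4^{-k}$. This is possible because the sums for the four choices add up to at most $m_{k-1}(M_s)\leq4^{-k+1}$. We then unmark all later selectors, turn all later entries into stars, and append one more star. If no selector acts, we append a new selector with bits $00$.

In either case, append $s$ zeros and call the result $\theta_s$. Let $k_s\leq s$ be its number of selectors. For $|\theta_{s-1}|<n\leq|\theta_s|$ put $h(n)=w_{\theta_s}(n)$. Let $A_s$ be the set of reals matching $\theta_s$, and let
\[
 U_k=\bigcup\{A_s:k_s=k\}.
\]

\medskip\noindent\emph{Convergence.}
Once the selectors before $k$ have stopped acting, selector $k$ is put in place for good and the entries to its left do not change. It then acts at most three times, since it never returns to a value it has abandoned. So $k_s\to\infty$, and the templates converge to an infinite template $\theta$ with $m_k(M)\leq4^{-k}$ for all $k$.

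The quantity $w_{\theta_s}(n)$ is nondecreasing in $n$. It is also nondecreasing in $s$, because an unmarked selector is replaced by two stars. Hence $h$ is a computable order with $h(n)\leq w_\theta(n)\leq n$. Let $F$ be the set of reals matching $\theta$. If $s$ is the last stage with $k_s=k$, then $\theta_s$ is an initial segment of $\theta$. Thus $F\subseteq\bigcap_{k\geq1}U_k$.

\medskip\noindent\emph{No member of $F$ is random for an $h$-bounded measure.}
Suppose $k_s=k$, and let $\theta_s$ have $b$ stars. The set $A_s$ is a union of $2^b$ cylinders of length $|\theta_s|$, and $h(|\theta_s|)=b+k$. So $A_s$ has a cover of $\rho_h$-weight $2^{-k}$.

If $s$ is not the last stage with $k_s=k$, we can do better. Let $t>s$ be the first later stage at which a selector $i\leq k$ acts, and let $n=|\theta_{t-1}|+1$. At stage $t$, the final $s$ zeros of $\theta_s$ and all subsequent positions below $n$ become stars. Therefore $h(n)\geq b+s+n-|\theta_s|$. As $A_s$ is a union of $2^{b+n-|\theta_s|}$ cylinders of length $n$, it has a cover of weight at most $2^{-s}$.

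Altogether $U_k$ has a cover of weight at most $2^{-k}+\sum_{s\geq k}2^{-s}=3\cdot2^{-k}$. The $U_k$ are uniformly $\Sigma^0_1$, and $\mu(U_k)=O(2^{-k})$ for every $h$-bounded $\mu$. The claim follows.

\medskip\noindent\emph{Some member of $F$ is strongly $h$-complex.}
Let $\nu$ be the measure on $F$ that fills the stars of $\theta$ with independent fair bits. Let $k(n)$ be the number of selectors within the first $n$ positions of $\theta$. For $x\in F$,
\[
 2^{-k(n)}\nu(x\Rest{n})=2^{-w_\theta(n)}\leq2^{-h(n)}.
\]
For $k\geq0$, consider the minimal matching strings $\sigma$ with $k(|\sigma|)=k$ and $M(\sigma)>2^{2-k}\nu(\sigma)$. By \eqref{equ-kraft}, their total $\nu$-measure is at most $2^{k-2}m_k(M)\leq2^{-k-2}$. These bounds add up to $1/2$. So some $x\in F$ extends none of these strings, and then $M(x\Rest{n})\leq4\cdot2^{-h(n)}$ for all $n$.
\end{proof}

The sets $U_{k+2}$ form a vehement test in the sense of \cite{reimann,hhsy}. Hence the equivalence of strong and vehement randomness, proved in those papers under a convexity assumption, also fails for this computable order.

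\section{Concluding remarks and open questions}

The PA degrees are exactly the oracles that compute a Frostman measure for almost all reals at once. They are also exactly the oracles which, together with a complex real, always compute a continuous measure for it.

What remains of Reimann's question concerns individual reals that are not of PA degree. Some of these are random for a continuous measure that they compute, such as the Martin-L\"of random ones. By Theorem~\ref{thm-necessary}, every cone whose base is not PA contains others that are not. We do not know whether the distinction can be expressed in terms of degrees at all.

\medskip\noindent
\textbf{Question.} \emph{Let $x$ and $y$ be Turing equivalent complex reals. If $x$ is random for a continuous measure that it computes, must the same be true of $y$?}

\end{document}
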